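\documentclass[a4paper,12pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathscr{D}}
\def\PP{\mathscr{P}}
\def\dd{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The sharp anisotropy condition in the Lee--Yang theorem
for vector spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the pair interactions under which the Lee--Yang property
passes from single $N$-component spins to the coupled system, when the
single-spin measures are even and symmetric about the axis of the
field. This happens if and only if, on every bond, the longitudinal
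coupling is at least the Euclidean norm of the transverse couplings.
Lieb and Sokal proved a theorem of this kind in 1981 with the $\ell^1$
norm, and proposed the $\ell^\infty$ norm. Our result weakens their
condition for rotation-invariant spins without any further hypothesis
on the single-spin zeros. It also shows that, for every $N\ge3$, one
isotropic ferromagnetic bond can destroy the Lee--Yang property of two
axially symmetric spins. The proof combines a convexity argument for
quadratic polynomials with a determinantal representation of
hyperbolic plane curves that have a mirror symmetry.
\end{abstract}

\section{Introduction}

The theorem of \citet{lee52} confines the zeros of the partition
function of an Ising ferromagnet to imaginary values of the magnetic
field. It is a basic source of analyticity results, moment
inequalities and limit theorems in Statistical Physics.
\citet{newman74} found its general form for real-valued spins: if each
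spin has the Lee--Yang property on its own, then so does every
ferromagnet built from these spins. We study here the same question
for spins with $N$ components, where the answer depends on the size of
the couplings transverse to the field.

Let $\nu_1,\dots,\nu_n$ be probability measures on $\R^N$, $N\ge2$.
For $i\ne j$ let
$J_{ij}=J_{ji}=\operatorname{diag}(J^1_{ij},\dots,J^N_{ij})$ be real,
and consider
\[
    Z(h_1,\dots,h_n):=\int\exp\Bigl(\sum_{i<j}x_i\cdot J_{ij}x_j
    +\sum_i h_i\cdot x_i\Bigr)\prod_i\nu_i(\mathrm{d}x_i)
    \qquad(h_i\in\C^N).
\]
The field is applied along the first coordinate vector $e_1$.
\citet{lieb81} extended Newman's theorem to rotation-invariant $\nu_i$
under the condition
\begin{align}\label{l1}
    J^1_{ij}\ge\sum_{2\le\alpha\le N}|J^\alpha_{ij}|,
\end{align}
and proposed that it be replaced by
\begin{align}\label{linf}
    J^1_{ij}\ge\max_{2\le\alpha\le N}|J^\alpha_{ij}|.
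\end{align}
The two conditions agree for $N=2$ and differ for every $N\ge3$.

Results beyond \eqref{l1} have needed more of the spins than the
Lee--Yang property, or a special graph; for the latter see
\citet{kozitsky26}. Isotropically coupled spins of fixed length were
treated by \citet{dunlop75} for $N=3$, and recently by \citet{liu26}
for all $N$. Independently, \citet{sun26} proved the theorem under
\eqref{linf} for rotation-invariant measures such that
$e^{-c_i|x|^2}\nu_i(\mathrm{d}x)$ still has the Lee--Yang property,
where $c_i=\frac12\sum_jJ^1_{ij}$. This covers spheres, but there are
Lee--Yang measures that fail the hypothesis for every $c_i>0$; see
Section~\ref{sec-app}. Sun also showed that in some dimension $N$ a
self-interaction satisfying \eqref{linf} can destroy the property of
one spin.

Our main result identifies the exact condition for spins that are
symmetric about the field axis. \emph{We write $u=(u_1,u_\perp)$ for
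$u\in\C^N$, $q(u):=\sum_\alpha u_\alpha^2$, and $|\cdot|$ for the
Euclidean norm.} Put
\[
    \D=\D_N:=\{u\in\C^N:\Re u_1>|\Im u_\perp|\}.
\]
Let $\PP_n$ be the set of locally uniform limits on $(\C^N)^n$ of
polynomials without zeros in $\D^n$. By Hurwitz's theorem, a function
in $\PP_n$ has no zeros in $\D^n$ unless it vanishes identically. A
probability measure $\nu$ is a \emph{Lee--Yang measure} if
$\int e^{u\cdot x}\nu(\mathrm{d}x)$ converges everywhere and belongs
to $\PP_1$. For rotation-invariant measures with a Gaussian moment,
this is the usual requirement that the zeros in a field $te_1$ be
imaginary (Section~\ref{sec-app}). We call $\nu$ \emph{axial} if it is
invariant under the sign change of the first coordinate and under all
orthogonal maps of the remaining ones. The only growth assumption is
\begin{align}\label{int}
    \int\exp\Bigl(\sum_{i<j}\|J_{ij}\|\,|x_i||x_j|
    +R\sum_i|x_i|\Bigr)\prod_i\nu_i(\mathrm{d}x_i)<\infty
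    \qquad(R>0),
\end{align}
where $\|J_{ij}\|:=\max_\alpha|J^\alpha_{ij}|$.

\begin{thm}\label{main}
Let $N\ge2$, and consider the condition
\begin{align}\label{l2}
    J^1_{ij}\ge\Bigl(\sum_{2\le\alpha\le N}
    (J^\alpha_{ij})^2\Bigr)^{1/2}\qquad(i\ne j).
\end{align}
\begin{description}
\item[--] (Sufficiency) If \eqref{l2} holds, then $Z\in\PP_n$ for all
axial Lee--Yang measures $\nu_i$ satisfying \eqref{int}. In
particular, $Z$ has no zeros in $\D^n$, and all zeros of
$t\mapsto Z(te_1,\dots,te_1)$ are purely imaginary.
\item[--] (Necessity) If \eqref{l2} fails on some bond, then there are
axial Lee--Yang measures $\nu_i$ satisfying \eqref{int} such that
$Z(te_1,\dots,te_1)=0$ for some $t$ with $\Re t>0$.
\end{description}
\end{thm}

For example, suppose that all transverse couplings equal $a$ times
the longitudinal one. Then \eqref{l1} allows $|a|\le1/(N-1)$, while
the exact range is $|a|\le1/\sqrt{N-1}$. The isotropic value $a=1$
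lies in this range only for $N=2$. Thus for axial spins neither
\eqref{linf} nor isotropy of the couplings is sufficient in any
dimension $N\ge3$.

Lieb and Sokal, Liu, and Sun all use a second-order differential
operator whose exponential preserves the whole class of zero-free
polynomials. The operator attached to the interaction loses this
property as soon as \eqref{l1} fails (Remark~\ref{rem-joint}). We
therefore add the spins one at a time and let the transform of the new
spin act as a differential operator. Quadratic factors of this
transform are handled by averaging two-component inequalities. The
general case is reduced to quadratic factors by our second result, a
version with a mirror symmetry of the Hermitian form of the theorem of
\citet{helton07}.

\begin{thm}\label{det}
Let $g\in\R[\theta,r]$ have total degree $d$, be monic of degree $d$
in $\theta$, and be even in $r$. If all roots of $g(\cdot,r)$ are real
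for every real $r$, then
\begin{align}\label{graded}
    g(\theta,r)=\det\begin{pmatrix}\theta I-H&-rB\\
    -rB^*&\theta I-H'\end{pmatrix}
\end{align}
for some Hermitian matrices $H,H'$ and a rectangular matrix $B$. One
of the diagonal blocks may be empty.
\end{thm}

Two questions are not answered here. We do not know whether \eqref{l2}
suffices without axial symmetry. Also, the measures in the necessity
part are axial but not rotation-invariant. For the smaller class of
rotation-invariant probability measures we prove that \eqref{l2}
suffices, and we do not decide whether \eqref{linf} does.

Section~\ref{sec-quad} treats quadratic factors. In
Section~\ref{sec-det} we prove Theorem~\ref{det} and pass to
polynomials of any degree. Theorem~\ref{main} follows in
Section~\ref{sec-main}, and Section~\ref{sec-app} contains two
applications.

\section{Quadratic factors and the Euclidean condition}
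\label{sec-quad}

\subsection{A convex function on the complex plane}

For $w\in\C$ and $u\in\C^N$ define
\[
    \rho(w):=\frac{|w|+\Re w}2=\bigl(\Re\sqrt w\bigr)^2,\qquad
    \delta(u):=(\Re u_1)^2-|\Im u_\perp|^2.
\]
The first expression shows that $\rho$ is convex.

\begin{lem}\label{lem-rho}
$(i)$ If $u\in\D$, then $\rho(q(u))\ge\delta(u)>0$. In particular,
$q(u)\notin(-\infty,0]$.

$(ii)$ If $u\in\D$ and $m\in\overline\D$, then $u+m\in\D$ and
$\delta(u+m)>\delta(m)$.

$(iii)$ If $(s+a)(t+b)+\gamma\ne0$ whenever $\Re s,\Re t>0$, then
\[
    \Re a\ge0,\qquad \Re b\ge0,\qquad
    \rho(-\gamma)\le\Re a\cdot\Re b.
\]
\end{lem}
\begin{proof}
Let $[X,Y]:=X_1Y_1-X_\perp\cdot Y_\perp$, and put
$X:=(\Re u_1,\Im u_\perp)$ and $Y:=(\Im u_1,-\Re u_\perp)$. Then
$q(u)=[X+iY,X+iY]$ and $[X,X]=\delta(u)>0$. Write $Y=\tau X+Y'$ with
$\tau$ real and $[X,Y']=0$. The form has only one positive square, so
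$p:=-[Y',Y']\ge0$, and $q(u)=(1+i\tau)^2\delta(u)+p$. Since
$1/(1+i\tau)=(1+\zeta)/2$ with $|\zeta|=1$,
\[
    \rho(q(u))\ge\Re\frac{q(u)}{1+i\tau}
    =\delta(u)+\frac p{1+\tau^2}.
\]
This proves $(i)$. Part $(ii)$ follows from the triangle inequality
and from $\Re u_1\Re m_1\ge\Im u_\perp\cdot\Im m_\perp$.

For $(iii)$, divide by $t$ and let $t\to+\infty$. By Hurwitz's theorem
$s+a\ne0$ for $\Re s>0$, so $\Re a\ge0$; likewise $\Re b\ge0$. Suppose
that $\rho(-\gamma)>\Re a\Re b$, and let $w$ be the square root of
$-\gamma$ with positive real part. There is $\lambda>0$ with
$\lambda\Re w>\Re a$ and $\lambda^{-1}\Re w>\Re b$. Then
$s=\lambda w-a$, $t=\lambda^{-1}w-b$ is a forbidden zero.
\end{proof}

\subsection{Replacing variables by derivatives}

The next lemma is the basic step of \citet{lieb81}. We include its
short proof.

\begin{lem}\label{lem-ls}
Let $\Omega\subset\C^M$ be open and convex, and let $v\in\C^M$ satisfy
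$\Omega+\lambda v\subset\Omega$ for $\Re\lambda\ge0$. Let $A,B$ be
polynomials. If $A+sB$ has no zeros in $\Omega$ for any $s$ with
$\Re s>0$, then the same is true of $A+(s+\partial_v)B$.
\end{lem}
\begin{proof}
We may assume $B\not\equiv0$. Letting $s\to+\infty$ shows that $B$ has
no zeros in $\Omega$, and the hypothesis then says $\Re(A/B)\ge0$. For
$w\in\Omega$, all zeros of $\lambda\mapsto B(w+\lambda v)$ have
negative real part. Its logarithmic derivative at $0$ therefore gives
$\Re(\partial_vB/B)\ge0$. Hence $A/B+s+\partial_vB/B$ has positive
real part.
\end{proof}

Consider now a new spin, joined to the sites $1,\dots,n$ by diagonal
matrices $J_1,\dots,J_n$ that satisfy \eqref{l2}. Define the commuting
operators
\begin{align}\label{D}
    D=(D_1,\dots,D_N),\qquad
    D_\alpha:=\sum_{1\le j\le n}J_j^\alpha
    \frac{\partial}{\partial h_j^\alpha}.
\end{align}
Let $\Omega:=\D^n\times\D_2^{\,l}$ for some $l\ge0$, where $D$ acts
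only on the first group of variables.

\begin{lem}\label{lem-key}
Let $a,b,c$ be polynomials such that $a+zb+(z^2+r^2)c$ has no zeros in
$\Omega$ for any $(z,r)\in\D_2$. Then
\begin{align}\label{contr}
    a+(u_1+D_1)b+q(u+D)c
\end{align}
has no zeros in $\Omega$ for any $u\in\D$.
\end{lem}
\begin{proof}
With $s=z+ir$ and $t=z-ir$, the hypothesis says that
$a+\frac12(s+t)b+stc\ne0$ for $\Re s,\Re t>0$. For
$\varepsilon=(\varepsilon_2,\dots,\varepsilon_N)\in\{-1,1\}^{N-1}$,
put $D_\varepsilon:=\sum_{\alpha\ge2}\varepsilon_\alpha D_\alpha$.
Then $D_1\pm iD_\varepsilon$ is the derivative in the direction $v$
given by
\[
    v_j=(J^1_j,\pm i\varepsilon_2J_j^2,\dots,
    \pm i\varepsilon_NJ_j^N)\qquad(1\le j\le n).
\]
By \eqref{l2}, $\lambda v_j\in\overline\D$ for $\Re\lambda\ge0$.
Applying Lemma~\ref{lem-ls} first to $s$ and then to $t$, we obtain
\begin{align}\label{two}
    a+\Bigl(\frac{s+t}2+D_1\Bigr)b
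    +(s+D_1+iD_\varepsilon)(t+D_1-iD_\varepsilon)c\ne0
\end{align}
in $\Omega$, for $\Re s,\Re t>0$. If $c\equiv0$, take $s=t=u_1$.
Otherwise $c$ has no zeros in $\Omega$, as we see by letting
$z\to+\infty$ in the hypothesis. Fix a point of $\Omega$, and at this
point set
\[
    m_1:=\frac{\frac12b+D_1c}c,\qquad
    m_\alpha:=\frac{D_\alpha c}c\quad(\alpha\ge2),
\]
\[
    \gamma_\varepsilon:=\frac{a+D_1b+D_1^2c+D_\varepsilon^2c}c
    -m_1^2-(\varepsilon\cdot m_\perp)^2.
\]
After division by $c$, \eqref{two} reads
\[
    (s+m_1+i\varepsilon\cdot m_\perp)
    (t+m_1-i\varepsilon\cdot m_\perp)+\gamma_\varepsilon\ne0.
\]
By Lemma~\ref{lem-rho}$(iii)$, $\Re m_1\ge|\varepsilon\cdot\Im
m_\perp|$ for every $\varepsilon$, so that $m\in\overline\D$, and
\[
    \rho(-\gamma_\varepsilon)\le(\Re m_1)^2
    -(\varepsilon\cdot\Im m_\perp)^2.
\]
Let $\gamma$ be the mean of $\gamma_\varepsilon$ over all
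$\varepsilon$. The mean of $\varepsilon_\alpha\varepsilon_\beta$
vanishes for $\alpha\ne\beta$. Hence \eqref{contr} equals
$c\,(q(u+m)+\gamma)$, and the convexity of $\rho$ gives
$\rho(-\gamma)\le\delta(m)$. On the other hand, by
Lemma~\ref{lem-rho}$(i)$ and $(ii)$,
\[
    \rho(q(u+m))\ge\delta(u+m)>\delta(m).
\]
Thus $q(u+m)\ne-\gamma$.
\end{proof}

\section{The determinantal representation for even polynomials}
\label{sec-det}

\subsection{Proof of Theorem~\ref{det}}

We realize multiplication by $\theta$ on a lattice that is self-dual
for a scaled trace form. This is the method of \citet{hanselka17}.
What has to be added is a choice of the scaling that makes the lattice
invariant under $r\mapsto-r$.

Write $g(\theta,r)=g_0(\theta,r^2)$. We use only that $g_0$ is monic
in $\theta$, and that for real $r$ the roots of $g(\cdot,r)$ are real
and $O(1+|r|)$. These properties pass to the monic irreducible factors
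of $g_0$ in $\R[\theta,y]$, and representations \eqref{graded} can be
combined by direct sums. So let $g_0$ be irreducible. Then
$g(\cdot,r)$ has $d$ distinct roots for all but finitely many $r$.

\paragraph{The curves}
Let $X$ be the normalization of the affine complex curve $g=0$; it
need not be connected. It carries two commuting involutions: $\sigma$,
induced by $r\mapsto-r$, and complex conjugation $\iota$. Let
$\mathcal R$ be the divisor of $\mathrm{d}r$ on $X$. Let $Y$ be the
smooth projective model of the real curve $g_0(\theta,y)=0$. The map
$\pi:X\to Y$ given by $y=r^2$ is a local isomorphism where $r\ne0$.

Every point $P\in X$ over a real number $r_0$ is unramified and fixed
by $\iota$. Indeed, write $r=r_0+\tau^e$ and $\theta=\sum a_k\tau^k$
near $P$. The series is real whenever $\tau^e$ is real. Taking $\tau$
on the rays of arguments $0$ and $\pi/e$, we find $a_k=0$ unless
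$e\mid k$. Since $(\theta,r)$ is injective outside a finite subset of
$X$, we must have $e=1$. The nearby points over real $r$ are fixed by
$\iota$, and hence so is $P$.

\paragraph{The scaling}
Orient the circles that make up $Y(\R)$. Choose a real rational
function $c$ on $Y$ such that, outside a finite subset of $Y(\R)$,
\begin{align}\label{signs}
    c>0\quad\text{where }y>0,\qquad
    c\dd y>0\quad\text{where }y<0.
\end{align}
That signs may be prescribed on finitely many arcs in this way goes
back to \citet{witt34}. To see it, embed $Y(\R)$ as a compact smooth
algebraic set in a Euclidean space. Take a smooth function with the
required signs whose only zeros are simple ones at the sign changes.
Approximate it in the $C^1$ norm by a polynomial, and restore these
zeros by adding a small interpolating polynomial.

Regard $c$ as a function on $X$. The divisor
$\mathcal R+\operatorname{div}c$ is invariant under $\sigma$ and
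$\iota$. We claim that its multiplicity at $P$ is even whenever
$\iota P\in\{P,\sigma P\}$. If $\iota P=P$, then $P$ is unramified and
$c$ is positive at the nearby real points, so the claim holds. If
$\iota P=\sigma P\ne P$, then $r(P)$ is imaginary and non-zero, and
$\pi(P)$ is a real point with $y<0$. The multiplicity is then the
order of $c\dd y$ at $\pi(P)$, which is even by \eqref{signs}. All
other $\sigma$-orbits come in disjoint pairs exchanged by $\iota$.
Consequently there is a $\sigma$-invariant divisor $E$ on $X$ with
\begin{align}\label{half}
    E+\iota E=\mathcal R+\operatorname{div}c.
\end{align}

\paragraph{The lattice}
Let $L(E)$ consist of the rational functions $f$ with
$\operatorname{div}f\ge-E$ on $X$. It is a free $\C[r]$-module of rank
$d$, preserved by $\sigma$ and by multiplication by $\theta$. Let
$\operatorname{Tr}$ denote summation over the fibres of $r$. By
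Dedekind's theorem on the different, the dual of $L(E)$ under the
pairing $\operatorname{Tr}(ff')$ is $L(\mathcal R-E)$. Put
$f^*(P):=\overline{f(\iota P)}$. By \eqref{half}, the map
$f\mapsto cf^*$ takes a basis of $L(E)$ to a basis of
$L(\mathcal R-E)$. So the Gram matrix $G(r)$ of
\[
    \langle f,f'\rangle:=\operatorname{Tr}(cff'^*)
\]
in a basis of $L(E)$ is polynomial, with constant non-zero
determinant. For real $r$ it is Hermitian and, by \eqref{signs},
positive definite.

The matrix Fej\'er--Riesz theorem states that a matrix polynomial
which is positive semidefinite on $\R$ equals $U(r)^*U(r)$ there, for
a square matrix polynomial $U$; see \citet{rosenblum71}. Applied to
$G$, it gives a factor $U$ with constant non-zero determinant. Hence
$L(E)$ has an orthonormal basis $f_1,\dots,f_d$.

The elements with constant $\langle f,f\rangle$ are exactly the
combinations of the $f_j$ with constant coefficients. Since
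$\langle\sigma f,\sigma f\rangle(r)=\langle f,f\rangle(-r)$, the map
$\sigma$ is a unitary involution of this $d$-dimensional space. We may
thus assume $\sigma f_j=s_jf_j$ with $s_j=\pm1$.

Let $T(r)$ be the matrix of multiplication by $\theta$ in this basis.
It is polynomial in $r$, is Hermitian for real $r$, and has
characteristic polynomial $g(\cdot,r)$. Its norm is therefore
$O(1+|r|)$ on $\R$, so its entries have degree at most one. Finally,
$\sigma$ commutes with $\theta$, which gives
$T_{jk}(-r)=s_js_kT_{jk}(r)$. Grouping the basis vectors by the sign
of $s_j$, we obtain \eqref{graded}.\qed

\subsection{Reduction to quadratic factors}

\begin{lem}\label{lem-pol}
Let $f(z,r)$ be a real polynomial, even in each variable, without
zeros in $\D_2$. There is a polynomial
$\tilde f(z_1,r_1;\dots;z_k,r_k)$ without zeros in $\D_2^k$ such that
$\tilde f(z,r;\dots;z,r)=f(z,r)$ and, as a function of each pair
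$(z_j,r_j)$, it is a linear combination of $1$, $z_j$ and
$z_j^2+r_j^2$.
\end{lem}
\begin{proof}
The polynomial $g(\theta,r):=f(-i\theta,r)$ is real and has no zeros
with $\Im\theta>|\Im r|$. By scaling and Hurwitz's theorem, neither
has its leading homogeneous part. In particular this part does not
vanish at $(i,0)$, so a constant multiple of $g$ satisfies the
hypotheses of Theorem~\ref{det}. In \eqref{graded} we have
$\|B\|\le1$, because a singular value $\beta>1$ would give the zero
$(i\beta,i)$ of the leading part.

We may assume $H'=\operatorname{diag}(\omega_1,\dots,\omega_l)$. Let
$b_1,\dots,b_l$ be the columns of $B$, and choose $b_{l+1},\dots,b_k$
so that $\sum_{j\le k}b_jb_j^*=I$. Taking a Schur complement in
\eqref{graded}, we get, with a constant $C\ne0$,
\[
    f(z,r)=C\prod_{j\le l}(z+i\omega_j)\cdot
    \det\Bigl(zI+iH+\sum_{j\le l}
    \frac{r^2}{z+i\omega_j}\,b_jb_j^*\Bigr).
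\]
Put $\varphi_j:=z_j+r_j^2/(z_j+i\omega_j)$ for $j\le l$ and
$\varphi_j:=z_j$ for $j>l$, and define
\[
    \tilde f:=C\prod_{j\le l}(z_j+i\omega_j)\cdot
    \det\Bigl(iH+\sum_{j\le k}\varphi_j\,b_jb_j^*\Bigr).
\]
This reduces to $f$ on the diagonal. The determinant is affine in each
$\varphi_j$, and for $j\le l$ we have
$(z_j+i\omega_j)\varphi_j=z_j^2+r_j^2+i\omega_jz_j$. So $\tilde f$ has
the required form.

For $j\le l$, the number $\varphi_j+i\omega_j$ is the harmonic mean of
the two numbers $z_j+i\omega_j\pm ir_j$. Thus every $\varphi_j$ has
positive real part on $\D_2^k$. The matrix in the determinant then has
positive definite Hermitian part, and $\tilde f\ne0$.
\end{proof}

The $\varphi_j$ are half-plane forms of the functions used by
\citet{agler17} on the symmetrized bidisc.

\begin{cor}\label{cor-op}
Let $f$ be as in Lemma~\ref{lem-pol}, let
$P(u):=f(u_1,\sqrt{q(u_\perp)})$, and let $D$ be given by \eqref{D}.
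If $\Phi\in\PP_n$, then the function $(u,h)\mapsto P(u+D)\Phi(h)$
belongs to $\PP_{n+1}$.
\end{cor}
\begin{proof}
Derivatives respect locally uniform limits, so let $\Phi$ be a
polynomial without zeros in $\D^n$. Fix $u\in\D$. The product
$\tilde f\,\Phi$ has no zeros in $\D_2^k\times\D^n$. Apply
Lemma~\ref{lem-key} to the pairs $(z_j,r_j)$ in turn. The $j$-th step
replaces $z_j$ by $u_1+D_1$ and $z_j^2+r_j^2$ by $q(u+D)$. It keeps
the polynomial zero-free and preserves its form in the remaining
pairs. After $k$ steps we are left with $P(u+D)\Phi$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{sec-main}

\subsection{Sufficiency}

We first approximate a single-spin transform without losing its
symmetry, using the classical Jensen polynomials.

\begin{lem}\label{lem-jensen}
The transform $F$ of an axial Lee--Yang measure $\nu$ is a pointwise
limit of polynomials $P_m$ of the form in Corollary~\ref{cor-op} that
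satisfy
\begin{align}\label{dom}
    |P_m(u)|\le\int e^{|u||x|}\,\nu(\mathrm{d}x)\qquad(u\in\C^N).
\end{align}
\end{lem}
\begin{proof}
Let $f(z,r):=F(z,r,0,\dots,0)$. By axial symmetry,
$F(u)=f(u_1,\sqrt{q(u_\perp)})$. In the variables $s=z+ir$ and
$t=z-ir$, and with $x^1,x^2$ the first two coordinates of $x$,
\[
    f=\sum_{j,k\ge0}f_{jk}s^jt^k,\qquad
    f_{jk}=\frac1{2^{j+k}j!\,k!}
    \int(x^1-ix^2)^j(x^1+ix^2)^k\,\nu(\mathrm{d}x).
\]
These coefficients are real and symmetric, and vanish for odd $j+k$.
For an entire function $p=\sum p_{jk}s^jt^k$, define
\begin{align*}
    p^{[m]}(s,t)&:=\Bigl(1+\frac sm\partial_a\Bigr)^m
    \Bigl(1+\frac tm\partial_b\Bigr)^mp(a,b)\Big|_{a=b=0}\\
    &\phantom{:}=\sum_{0\le j,k\le m}
    \frac{m!}{(m-j)!\,m^j}\,\frac{m!}{(m-k)!\,m^k}\,p_{jk}s^jt^k.
\end{align*}
Suppose that $p$ is a polynomial without zeros in $\Re s,\Re t>0$, and
that $p(0,0)\ne0$. Then $p^{[m]}$ has the same properties, by
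Lemma~\ref{lem-ls} with $A=0$ and by Hurwitz's theorem as $a,b\to0$.
Since $f$ is a limit of such polynomials and $f(0,0)=1$, the
polynomial $f^{[m]}$ has no zeros in $\D_2$. As a polynomial in
$(z,r)$, it is real and even in each variable.

Let $P_m$ be the corresponding polynomial on $\C^N$. The multipliers
of $f_{jk}$ lie in $[0,1]$ and tend to $1$, so $P_m\to F$. The bound
\eqref{dom} follows from
$\frac12(|s|+|t|)\le(|z|^2+|r|^2)^{1/2}\le|u|$.
\end{proof}

We now argue by induction on the number of spins. For one spin the
assertion is the hypothesis. Given $n+1$ spins, let $\mu$ be the
unnormalized Gibbs measure of the first $n$. Condition \eqref{int}
passes to this subsystem, so its transform $\Phi$ lies in $\PP_n$. Put
$J_j:=J_{j,n+1}$, and let $F$ be the transform of $\nu_{n+1}$.
Integrating out the last spin gives
\[
    Z(h,u)=\int F\Bigl(u+\sum_{j\le n}J_jx_j\Bigr)
    e^{\sum_jh_j\cdot x_j}\,\mu(\mathrm{d}x).
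\]
With $P_m$ in place of $F$, the right-hand side becomes
$P_m(u+D)\Phi(h)$, which lies in $\PP_{n+1}$ by
Corollary~\ref{cor-op}. By \eqref{dom} and \eqref{int}, these
functions are locally uniformly bounded and converge pointwise to $Z$.
The convergence is therefore locally uniform, and $Z\in\PP_{n+1}$.

Since $Z(0)>0$, there are no zeros in $\D^{n+1}$. The function
$Z(te_1,\dots,te_1)$ is even, so its zeros are imaginary.\qed

\subsection{Necessity}

For $0<\eta<1$ consider
\[
    G(u):=(q(u)+1)^2-4\eta^2q(u_\perp)
    =\prod_{\pm}\bigl(u_1^2+(r\pm\eta)^2+1-\eta^2\bigr),
    \qquad r^2=q(u_\perp).
\]

\begin{lem}
For large $v>0$, the function $F(u):=G(u)e^{vq(u)/2}$ is the transform
of an axial Lee--Yang measure $\nu$, whose density is a polynomial
times a Gaussian.
\end{lem}
\begin{proof}
We have $2(\Im r)^2=|q(u_\perp)|-\Re q(u_\perp)\le2|\Im u_\perp|^2$.
So $u\in\D$ implies $(u_1,r\pm\eta)\in\D_2$, and $G(u)\ne0$ by
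Lemma~\ref{lem-rho}$(i)$. The polynomials $G\cdot(1+vq/(2m))^m$ then
show that $F\in\PP_1$.

On $\R^N$ the polynomial $G$ is positive with leading part $|u|^4$, so
$G(u)\ge c(1+|u|^4)$ for some $c>0$. Let $\Delta$ be the Laplacian.
Then
\[
    p:=e^{-\Delta/(2v)}G=G-\frac{\Delta G}{2v}
    +\frac{\Delta^2G}{8v^2}
\]
is positive on $\R^N$ for large $v$. The axial density
$p(x/v)(2\pi v)^{-N/2}e^{-|x|^2/(2v)}$ has transform
$e^{vq/2}\,e^{\Delta/(2v)}p=F$, and its mass is $F(0)=1$.
\end{proof}

Suppose that $J:=J_{12}$ violates \eqref{l2}. Thus $J^1<|J^\perp|$,
where $J^\perp:=(J^2,\dots,J^N)$. Fix $\eta$ with
$J^1<\eta^2|J^\perp|$, and then fix $v$ as in the lemma. Let
$\nu_1=\nu_2$ be the image of $\nu$ under $x\mapsto\lambda x$, and let
all other $\nu_i$ be the unit mass at the origin. For small
$\lambda>0$, \eqref{int} holds. In the uniform field
$(t+i/\lambda)e_1$ the partition function is
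\[
    Z_\lambda(t)=\iint e^{\lambda^2x\cdot Jx'
    +(i+\lambda t)e_1\cdot(x+x')}\,\nu(\mathrm{d}x)\,\nu(\mathrm{d}x'),
\]
which is holomorphic in $(\lambda,t)$ for small $|\lambda|$. Now
\[
    F(ie_1+w)=K\bigl(w_1^2+\eta^2q(w_\perp)\bigr)+O(|w|^3),
    \qquad K:=-4e^{-v/2}.
\]
Expanding $e^{\lambda^2x\cdot Jx'}$, and evaluating $F$ and its
derivatives at $(i+\lambda t)e_1$, we find
\begin{align*}
    Z_\lambda(t)&=F^2+\lambda^2\sum_\alpha J^\alpha(\partial_\alpha F)^2
    +\frac{\lambda^4}2\sum_{\alpha,\beta}J^\alpha J^\beta
    (\partial_\alpha\partial_\beta F)^2+O(\lambda^6)\\
    &=K^2\lambda^4\Bigl(t^4+4J^1t^2+2(J^1)^2
    +2\eta^4|J^\perp|^2\Bigr)+O(\lambda^5),
\end{align*}
locally uniformly in $t$. The quartic vanishes at
\[
    t^2=-2J^1\pm\sqrt{2(J^1)^2-2\eta^4|J^\perp|^2}.
\]
If $J^1\ge0$, these two values are not real. If $J^1<0$, their sum is
positive. In both cases the quartic has a root with $\Re t>0$. By
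Hurwitz's theorem so has $Z_\lambda$ for small $\lambda>0$, and then
$\Re(t+i/\lambda)>0$. The proof of Theorem~\ref{main} is
complete.\qed

\begin{rem}\label{rem-joint}
The sufficiency part depends on starting from a product measure. Let
$\varepsilon_\alpha=\pm1$ satisfy
$\varepsilon_\alpha J^\alpha=|J^\alpha|$. By
Lemma~\ref{lem-rho}$(i)$, the polynomial
\[
    (u_1+u_1')^2+\sum_{\alpha\ge2}
    (u_\alpha-\varepsilon_\alpha u'_\alpha)^2
\]
has no zeros in $\D^2$. The operator
$\exp(\partial_u\cdot J\partial_{u'})$ adds to it the constant
$2(J^1-\sum_{\alpha\ge2}|J^\alpha|)$, and so creates a zero in $\D^2$
whenever \eqref{l1} fails. This is an instance of the quadratic
criterion of \citet{liu26}. The Euclidean norm also appears in a
problem on tensor products of Lorentz cones; see \citet{aubrun23}.
\end{rem}

\section{Applications}
\label{sec-app}

We use the following consequence of Hadamard's factorization theorem,
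due to \citet{newman75}. Let $X$ be a symmetric real random variable
with $\mathbb{E}(e^{bX^2})<\infty$ for some $b>0$. If
$\mathbb{E}(e^{sX})$ has only imaginary zeros, then
\begin{align}\label{had}
    \mathbb{E}(e^{sX})=e^{\gamma s^2}\prod_k(1+\gamma_ks^2),\qquad
    \gamma,\gamma_k\ge0,\quad\sum_k\gamma_k<\infty.
\end{align}

\subsection{Rotation-invariant spins}

\begin{cor}\label{cor-rad}
Let each $\nu_i$ be rotation-invariant, with
$\int e^{b|x|^2}\nu_i(\mathrm{d}x)<\infty$ for some $b>0$, and suppose
that $\int e^{te_1\cdot x}\nu_i(\mathrm{d}x)$ has only imaginary
zeros. If \eqref{int} and \eqref{l2} hold, then $Z$ has no zeros in
$\D^n$.
\end{cor}
\begin{proof}
By \eqref{had} and rotation invariance, the transform of $\nu_i$ is
$e^{\gamma q}\prod_k(1+\gamma_kq)$. It lies in $\PP_1$ by
Lemma~\ref{lem-rho}$(i)$, so Theorem~\ref{main} applies.
\end{proof}

For a concrete example, the density $(|x|^2-a)^2e^{-|x|^2/2}$ has, up
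to a constant, the transform
\[
    e^{q/2}\bigl((q+N+2-a)^2+4a-2N-4\bigr).
\]
At $a=(N+2)/2$ this is $e^{q/2}(q+a)^2$, and Corollary~\ref{cor-rad}
applies. Multiplying the density by $e^{-c|x|^2}$ with $c>0$ amounts,
after a dilation, to increasing $a$, which makes the zeros in $q$
non-real. So the hypothesis of \citet[Theorem~1]{sun26} fails at every
coupled site that carries this measure.

\subsection{Normal limit law for the magnetization}

The Lee--Yang property reduces asymptotic normality to a condition on
one moment. The argument below is that of \citet{newman75}; see
\citet{hwang13} for the same criterion for polynomials with all zeros
on the unit circle.

\begin{cor}
Consider a sequence of systems satisfying \eqref{l2}, with compactly
supported axial Lee--Yang measures. Suppose that
$\sum_ie_1\cdot x_i$ has positive variance in zero field, and let
$M_n$ be this sum divided by its standard deviation. Then $M_n$
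converges in distribution to $\mathscr{N}(0,1)$ if and only if
$\mathbb{E}(M_n^4)\to3$.
\end{cor}
\begin{proof}
By Theorem~\ref{main}, \eqref{had} holds for $M_n$. Comparing
coefficients gives $\gamma+\sum\gamma_k=\frac12$ and
$3-\mathbb{E}(M_n^4)=12\sum\gamma_k^2$. Since
$0\le w-\log(1+w)\le w^2/2$ for $w\ge0$,
\[
    0\le\frac{s^2}2-\log\mathbb{E}(e^{sM_n})
    \le\frac{3-\mathbb{E}(M_n^4)}{24}\,s^4\qquad(s\in\R).
\]
The second inequality proves sufficiency. The first makes $M_n^4$
uniformly integrable, which proves necessity.
\end{proof}

\end{document}
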